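\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\TM}{\mathsf{TM}}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\renewcommand{\S}{\mathcal S}

\title{Emulation of Turing machines by $S$-machines with logarithmic overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-deterministic Turing machine with time complexity $T(n)\ge n$ can be emulated by an $S$-machine in time $O(T\log T)$ and space $O(T)$. This improves the time bound $T^{1+\varepsilon}$ of Chornomaz and Wagner. We also show that linear emulation is impossible: an $S$-machine recognizing the positive words in two letters needs time $\Omega(n\log n/(\log\log n)^3)$. The optimal overhead is thus determined up to a factor $(\log\log T)^3$.
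\end{abstract}

\maketitle

\section{Introduction}

An \emph{$S$-machine} runs like a multi-tape Turing machine, but its tapes hold elements of free groups. Every rule can be run backwards, and a rule cannot look at a single letter of a tape: it can only check that the whole tape holds a prescribed word. These restrictions allow $S$-machines to be built into finitely presented groups with small Dehn functions. They also make it costly to emulate a Turing machine, and this cost reappears in the Dehn functions. For a Turing machine with time function $T(n)\ge n$, the relevant results are as follows.

\begin{itemize}
\item Sapir, Birget, and Rips \cite{SBR} introduced $S$-machines and gave an emulation in time $T^3$.
\item Birget, Ol'shanskii, Rips, and Sapir \cite{BORS} used it to embed a group with word problem solvable in time $T$ (with $T^4$ superadditive) into a finitely presented group with Dehn function at most $n^2T(n^2)^4$.
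\item In 2023, Chornomaz and Wagner \cite{CW} gave, for each $\varepsilon>0$, an emulation in time $T^{1+\varepsilon}$ and space $T$. The machine depends on $\varepsilon$.
\item In 2025, Wagner \cite{W} used their emulation to lower the bound on the Dehn function to $n^4+T^{2+\varepsilon}$ for superadditive $T$.
\end{itemize}

To our knowledge, the emulation of \cite{CW} is the fastest one known, and it has been open whether linear time is possible.

The terminology is that of \cite{CW}. A recognizing $S$-machine $\S$ \emph{accepts} a group word $w$ if some computation leads from the start state, with $w$ on the input tape and all other tapes empty, to the end state with all tapes empty. The accepted words form the \emph{language} $L_\S$. The \emph{time} of a computation is its number of steps, and its \emph{space} is the largest size of a configuration in it. The \emph{time function} $\TM_\S(n)$ is the least time within which every word of $L_\S$ of length at most $n$ can be accepted. The same notation is used for Turing machines. A word is \emph{positive} if its reduced form has no inverse letters.

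\begin{theorem}\label{upper}
Let $M$ be a multi-tape, non-deterministic Turing machine and let $T(n)=\max(\TM_M(n),n,1)$. There is an $S$-machine $\S$ with $L_\S=L_M$ in which every accepted word of length at most $n$ has an accepting computation of time $O(T(n)\log T(n))$ and space $O(T(n))$.
\end{theorem}

\begin{theorem}\label{lower}
Let $\S$ be an $S$-machine that accepts all positive words in two letters $a,b$ and accepts only positive words. Then there is $c>0$ such that, for all large $n$,
$$\TM_\S(n)\ge c\,\frac{n\log n}{(\log\log n)^3}.$$
\end{theorem}

A Turing machine recognizes $\{a,b\}^*$ in linear time. Hence the factor $\log T$ in Theorem \ref{upper} cannot be removed, nor replaced by $(\log T)^\alpha$ for any $\alpha<1$. We do not close the remaining gap of $(\log\log T)^3$. Note also that Theorem \ref{lower} concerns a worst case with $T(n)=n$, and that it uses the requirement, made in \cite{CW}, that non-positive words be rejected.

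Section \ref{implications} gives an application to Dehn functions. The rest of the article has two parts.

Sections \ref{graphs}--\ref{turing} prove Theorem \ref{upper}. As in \cite{CW}, the central task is to check that a word is positive. Here this is done by repeated halving, in a free group having one generator for each possible piece of the word. A single positivity check then suffices for the whole emulation. The language of $S$-graphs and checkers is taken from \cite{CW}. The last reduction guesses a history as in Book and Greibach \cite{BG}, and replaces stacks by free groups with the padding device found in Kambites \cite{K}.

Sections \ref{skeletons}--\ref{final} prove Theorem \ref{lower}. In a fast computation on a random input, a typical part of the input is handled in few places. We insert closed paths at these places so that their effects cancel on all tapes while the input becomes non-positive. Three known ideas are used: the commutator argument for subdirect products of free groups (see \cite{BR}), the passage to a spread subfamily from \cite{ALWZ}, and the sampling argument of Katz and Trevisan \cite{KT}.

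Throughout, $F(A)$ is the free group on $A$, $A^*\subseteq F(A)$ is the set of positive words, and $\log x$ means $\max(1,\log_2x)$. We write $f\preceq g$ if $f(n)\le Cg(Cn)+Cn+C$ for some constant $C$.

\section{Implications of Theorem \ref{upper}}\label{implications}

Theorem 1.3 of \cite{W} has the following special case. Let $G$ be generated by a finite set $X$, and let $\mathcal R\subseteq F(X)$ be the set of non-empty reduced words equal to $1$ in $G$. Suppose an $S$-machine recognizes $\mathcal R$ in time $\preceq f_1$, where $f_1(n)\ge n^2$ and $f_1(n)/n$ is non-decreasing. Then $G$ embeds quasi-isometrically into a finitely presented group with Dehn function $\preceq f_1^2$. (In the notation of \cite{W}, take $\mathcal R_1=\mathcal R_2=\mathcal R$ and $f_2=(f_1/n)^2$. The move machine is the quadratic one built there, and one-cell diagrams verify the mass condition.)

This yields a sharpening of the bound $n^4+f^{2+\varepsilon}$ in Theorem 1.1 of \cite{W}.

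\begin{corollary}
Suppose the word problem of a finitely generated group $G$ is accepted by a non-deterministic Turing machine in time $\preceq f$, where $f(n)\ge n$ is superadditive. Then $G$ embeds quasi-isometrically into a finitely presented group with Dehn function $\preceq n^4+f(n)^2\log^2f(n)$.
\end{corollary}

\begin{proof}
By superadditivity, $n\max_{1\le k\le n}f(k)/k$ lies between $f(n)$ and $2f(n)$, so $f(n)/n$ may be assumed non-decreasing. Regard $\mathcal R$ as a set of positive words in $2|X|$ letters and apply Theorem \ref{upper}. Lemma \ref{equations} below turns the result into an $S$-machine recognizing $\mathcal R\subseteq F(X)$ in time $\preceq f\log f$. Take $f_1=n^2+f\log f$.
\end{proof}

\section{$S$-machines and $S$-graphs}\label{graphs}

An \emph{$S$-graph} consists of finitely many tapes, each holding an element of a finitely generated free group, and a finite graph whose vertices are called \emph{states}. An edge may carry \emph{guards}, each requiring some tape to hold a given word. If its guards are met, the edge multiplies each tape on the left and on the right by fixed words. Every edge has an inverse edge that undoes it. A \emph{computation} is a path along which all guards are met. An \emph{acceptor} is an $S$-graph with a start state, an end state, and an input tape. Its language is defined as for $S$-machines.

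By \cite[Section 3]{CW}, $S$-machines and $S$-graphs can be translated into one another so that computations correspond bijectively, time is preserved, and space changes by an additive constant. Both theorems may therefore be proved for acceptors. A word is said to have \emph{cost} $(\tau,s)$ if it has an accepting computation of time at most $\tau$ and space at most $s$.

\section{Acceptors and Checkers}

Let $\alpha$ be a partial injection on the contents of some tapes. A \emph{subroutine} for $\alpha$ is an $S$-graph with two terminal states $s,f$ and possibly some private tapes, subject to two conditions. First, the edges at the terminals do nothing except check that the private tapes are empty. Second, two distinct terminal configurations are joined by a computation exactly when they are $(s,X)$ and $(f,\alpha(X))$. A subroutine pasted into a larger graph acts like a single edge performing $\alpha$, and a chain of subroutines is a subroutine for the composition. Two kinds are needed.

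\emph{Multiplication.} For a homomorphism $\psi$, there is a subroutine for $(X,U)\mapsto(X\psi(U),U)$ taking time $O(|U|+1)$. It has a private tape $V$ and two inner states, joined by an edge with guard $U=1$. For each letter $y$, the first state has a loop $(X,U,V)\mapsto(X\psi(y),y^{-1}U,Vy)$, and the second has a loop $(U,V)\mapsto(yU,Vy^{-1})$. The word $VU$ never changes. Neither does the word that equals $X\psi(V)^{-1}$ at the first state and $X\psi(VU)^{-1}$ at the second. This proves the claim. Reversing the subroutine multiplies $X$ by $\psi(U)^{-1}$.

\emph{Checkers.} An acceptor of $L$ gives a subroutine for the identity map restricted to $L$ (compare \cite[Section 10]{CW}). Make all tapes of the acceptor private, copy $U$ onto its input tape by a multiplication, run it, and leave from its end state. Then $(s,U)$ is joined to the input configuration of $U$, and $(f,U)$ to the accept configuration, so the two are joined exactly when $U\in L$.

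Below, \emph{free loops} on a tape are loops multiplying it by each of its letters.

\begin{lemma}\label{equations}
Let $L_1,\dots,L_r$ have acceptors. Consider a finite system of equations in free groups, each side of which is a product of constants and homomorphic images of $x^{\pm1},u_1^{\pm1},\dots,u_r^{\pm1}$. Then the set of $x$ for which there is a solution with $u_i\in L_i$ has an acceptor. If the $u_i$ of such a solution have costs $(\tau_i,s_i)$, then $x$ has cost
$$\Bigl(O\bigl(1+|x|+\textstyle\sum(|u_i|+\tau_i)\bigr),\ O\bigl(1+|x|+\sum s_i\bigr)\Bigr).$$
\end{lemma}

\begin{proof}
The start state has free loops on tapes $U_1,\dots,U_r$. A chain of subroutines leads from it to the end state. The chain checks that $U_i\in L_i$, and verifies each equation by multiplying it out on a private tape that must be empty before and after. The end state has free loops on the input tape and the $U_i$. The input cannot change until the chain is first crossed, and that crossing exhibits a solution. Conversely, a solution can be written down, checked, and erased at the stated cost.
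\end{proof}

\begin{lemma}\label{subgroups}
If $L_1,\dots,L_r\subseteq F(Y)$ have acceptors, then so does the subgroup $H$ they generate. Suppose $x=x_0,x_1,\dots,x_e=1$, where $x_i=x_{i-1}g_i^{\pm1}$ and $g_i\in\bigcup L_j$ has cost $(\tau_i,s_i)$. Then $x$ has cost
$$\Bigl(O\bigl(1+\textstyle\sum(1+|g_i|+\tau_i)\bigr),\ O\bigl(1+\max|x_i|+\max s_i\bigr)\Bigr).$$
\end{lemma}

\begin{proof}
Take one central state, joined by idle edges to the start and end states, with free loops on a tape $U$. For each $j$, attach to it as a loop the subroutine that checks $U\in L_j$ and multiplies the input tape $X$ by $U$. At the central state the coset $XH$ never changes, so only elements of $H$ are accepted. Each $g_i$ can be written, used, and erased in turn.
\end{proof}

\section{Positivity check}

One construction of \cite{CW} is used as a starting point: the set $\{t^i\mid i\ge1\}$ has an acceptor with linear time and space. This is the operation $\mathrm{check}_{>0}$ of \cite[Sections 7 and 9]{CW}, which repeatedly replaces $i$ by $\lceil i/2\rceil$.

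\begin{lemma}\label{halving}
Let $C\subseteq A^*$ have an acceptor. There is an acceptor of a subset of $A^*$ with the following property. If $1\le d\le n$ and every positive word of length at most $d$ lies in $C$ with cost $(\tau,\tau)$, then every positive word of length $n$ is accepted with cost
$$\Bigl(O\bigl(n\log n+\tfrac nd(\log^2n+\tau)\bigr),\ O\bigl(n+\tfrac nd\log n+\tau\bigr)\Bigr).$$
\end{lemma}

\begin{proof}
Let $\mu,t,\#$ be new letters, $F=F(A\cup\{\mu,t\})$, and $\mu_i=t^i\mu t^{-i}$. Let $P\le F$ be the subgroup with free basis $A\cup\{\mu_i\mid i\ge0\}$. For $u\in P$, let $\|u\|$ be its length in this basis, with $\mu_i$ counted $2i+1$ times. By Lemmas \ref{equations} and \ref{subgroups}, $P$ has an acceptor in which $u$ takes time and space $O(\|u\|+1)$.

Let $\phi:F\to F$ fix $A$ and $t$ and send $\mu$ to $t\mu t^{-1}$, so that $\phi(\mu_i)=\mu_{i+1}$. Let $\rho:F\to F(A)$ erase $\mu$ and $t$. Put
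$$u_1*u_2=\phi(u_1)\,\mu_0\,\phi(u_2)\quad(u_1,u_2\in P),\qquad [u]=u\#u^{-1}\quad(u\in F).$$
Let $H$ be the subgroup generated by the elements
\begin{equation}\label{gens}
[u_2]^{-1}[u_1]^{-1}[u_1*u_2]\quad(u_1,u_2\in P)\qquad\text{and}\qquad[u]\quad(u\in C).
\end{equation}
Lemmas \ref{equations} and \ref{subgroups} give acceptors for these two sets, then for $H$, and then for $L=\{\rho(u)\mid u\in F,\ [u]\in H\}$. This last acceptor is the required one.

We first show that $L\subseteq A^*$. In the basis of $P$, the word $u_1*u_2$ is reduced and contains $\mu_0$ exactly once. So it determines $u_1$ and $u_2$, both of which have fewer basis letters. We may therefore define $\nu:F\to\mathbb Z_{\ge0}$ recursively by $\nu(u_1*u_2)=\nu(u_1)+\nu(u_2)$, by $\nu(u)=0$ for $u\in A^*$, and by $\nu(u)=1$ for all remaining $u$. Since $\rho(u_1*u_2)=\rho(u_1)\rho(u_2)$, induction shows that $\nu(u)=0$ implies $\rho(u)\in A^*$. The elements $[u]$, $u\in F$, freely generate the normal closure of $\#$ in $F*\langle\#\rangle$. Hence $[u]\mapsto\nu(u)$ extends to a homomorphism to $\mathbb Z$. It vanishes on (\ref{gens}), so $[u]\in H$ implies $\nu(u)=0$.

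Now let $w\in A^*$ have length $n$. Cut it in half, as evenly as possible, and keep cutting every piece longer than $d$. This makes $O(n/d)$ cuts in $O(\log n)$ rounds. Put $\tilde v=v$ for a final piece $v$, and $\tilde v=\tilde v_1*\tilde v_2$ for a piece cut into $v_1v_2$. Then $\rho(\tilde w)=w$. Each cut contributes a letter $\mu_i$ with $i=O(\log n)$, so for any set of disjoint pieces,
$$\textstyle\sum(\|\tilde v\|+1)=O\bigl(n+\tfrac nd\log n\bigr).$$
Starting from $[\tilde w]$, use (\ref{gens}) to replace the last factor $[\tilde v]$ by $[\tilde v_1][\tilde v_2]$, or to delete it if $v$ is final, until nothing is left. Every intermediate word is a product over disjoint pieces. A replacement takes time $O(\|\tilde v\|+1)$ and a deletion takes time $O(\|\tilde v\|+1+\tau)$. Summing over the rounds gives the bounds.
\end{proof}

\begin{proposition}\label{positive}
For every finite alphabet $A$, the set $A^*$ has an acceptor with time $O(n\log n)$ and space $O(n)$.
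\end{proposition}

\begin{proof}
Lemma \ref{halving} with $C=A\cup\{1\}$ and $d=1$ gives an acceptor of $A^*$ with time and space $O(n\log^2n)$. Apply the lemma again, with this acceptor for $C=A^*$, with $d=\lceil\log n\rceil$, and with $\tau=O(d\log^2d)$.
\end{proof}

\section{Simulating Turing machines}\label{turing}

\begin{proof}[Proof of Theorem \ref{upper}]
Replace each tape of $M$ by two stacks. This gives a finite automaton that reads its input once from left to right, pushes and pops letters, and accepts in a final state with all stacks empty. Its time is $O(T)$.

Next, replace each stack by a free group with an extra letter $\#$. A push of $y$ appends $y\#$. A pop of $y$ appends $\#^{-i}y^{-1}\#$, for any $i\ge0$. At the end any number of letters $\#^{-1}$ may be appended, and the resulting word must be trivial. A legal stack history gives a trivial word of proportional length, by always erasing the letters $\#$ on top before a pop.

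Conversely, suppose the word is trivial, and fix a free reduction of it. We claim that in each cancelling pair the positive letter comes first. If not, take an innermost pair violating this. If the pair is $\#^{-1}\cdots\#$, the letter after $\#^{-1}$ is negative. If it is $y^{-1}\cdots y$, the letter before $y$ is a positive $\#$. Either way, that letter belongs to a violating pair further inside, which is impossible. So deleting the letters $\#^{\pm1}$ leaves a legal stack history.

Let $\Theta$ be the set of transitions of the resulting finite automaton, with initial state $q_0$ and final state $q_f$. For a transition $\theta$ from $q$ to $q'$, put $\psi(\theta)=q^{-1}zq'$ and $\psi'(\theta)=z$, in the free group on the states and a new letter $z$. For \emph{positive} $h\in F(\Theta)$, no letters $z$ cancel in $\psi(h)$. Hence
$$q_0\,\psi(h)\,q_f^{-1}=\psi'(h)$$
holds exactly when $h$ is a path from $q_0$ to $q_f$. The word read along $h$, and the word appended to each free group, are homomorphic images of $h$. So $x\in L_M$ if and only if a fixed system of equations in $x$ and $h$ has a solution $h\in\Theta^*$, and then there is one with $|h|=O(T(|x|))$. Lemma \ref{equations} and Proposition \ref{positive} complete the proof.
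\end{proof}

\section{Cancellation and skeletons}\label{skeletons}

For the rest of the article, fix an acceptor as in Theorem \ref{lower}. Subdivide its edges so that each one multiplies one tape on one side by one letter, \emph{tests} that one tape is empty, or does nothing. (A guard $X=u$ becomes multiplication by $u^{-1}$, a test, and multiplication by $u$.) This keeps the language and changes the time by a constant factor. Add an idle loop at the end state.

Let $n$ be a large power of $2$ and $\lambda=\log n$. Since time functions are non-decreasing, it suffices to derive a contradiction from the assumption that every word of $\{a,b\}^n$ is accepted in time $\delta n\lambda/(\log\lambda)^3$, where $\delta>0$ is a small constant. Implied constants depend only on the acceptor.

Let $K$ denote prefix Kolmogorov complexity, given $n$. We use subadditivity and the symmetry of information \cite{LV}: for strings of length $n^{O(1)}$,
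$$K(y\mid z)+K(y'\mid y,z)=K(y'\mid z)+K(y\mid y',z)+O(\lambda).$$
Fix $w\in\{a,b\}^n$ with $K(w)\ge n$.

Place a row of $n$ new states in front of the start state. Join each to the next by two edges, appending $a$ and $b$ to the input tape. These edges and their inverses are the \emph{input edges}, and all others are \emph{machine edges}. Let $\pi$ be a computation that writes $w$ in its first $n$ steps and then accepts it using machine edges. Pad $\pi$ so that its length $N$ is a power of $2$, with
$$N/n=O\bigl(\delta\lambda/(\log\lambda)^3\bigr).$$
\emph{Moment} $t$ is the moment just before step $t$. The path $\pi[t,t']$ is the part of $\pi$ from moment $t$ to moment $t'$, run backwards if $t'<t$. A \emph{window} of \emph{level} $\beta$ is a set of steps of the form $\{i2^\beta+1,\dots,(i+1)2^\beta\}$.

\subsection{Chords}
Each tape has a left and a right \emph{track}. For a path $x$ and a right track $j$, let $u_j(x)$ be the product, in order of time, of the letters that $x$ attaches on that side. For a left track, take the product of their inverses in the same order. Then $u_j$ is multiplicative, and $x$ changes the content $X$ of the tape to $u_{\rm left}(x)^{-1}Xu_{\rm right}(x)$. Put $v_j(t)=u_j(\pi[1,t])$.

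The \emph{line} of a tape lists the letters $\pi$ attaches on the left, in reverse order of time, followed by those it attaches on the right, in order of time. A window $W$ and a track $j$ give an interval $(W,j)$ of the line. The content of the tape at a given moment is the product of the central segment formed by the earlier steps. This product is trivial at each test of the tape and at the end.

Freely reducing these segments one after another matches the letters in inverse pairs, called \emph{chords}. Chords do not cross, and the two ends of a chord are never separated in time by a test of their tape. In particular:

\begin{itemize}
\item[(P)] The chords joining disjoint intervals $I,I'$ of a line are nested. Any letter of $I$ lying between two of them has its partner in $I\cup I'$.
\end{itemize}

Read from left to right, the line is a walk in the Cayley tree which, on track $j$ at moment $t$, is at $v_j(t)$. The two ends of a chord traverse the same edge of the tree in opposite directions.

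\subsection{Reading blocks}
Put $\kappa=\lambda^{10}$, and let $\ell$ be the power of $2$ with $\lambda^3\le\ell<2\lambda^3$. Cut $w$ into $B=n/\ell$ \emph{blocks} $w_p$, which we refer to by their numbers $p$. For a set $E$ of blocks, $w_E$ is the list of pairs $(p,w_p)$ with $p\in E$.

A \emph{sample} is a set of windows. Its \emph{record} lists those windows and the edges of $\pi$ traversed in them. A \emph{stage} is a sequence $\sigma$ of at most $\lambda^3$ records with $K(\sigma)\le n/1000$. Fix a stage $\sigma$.

\begin{lemma}\label{good}
There is a set of at least $0.99B$ blocks, called \emph{good}, such that $K(w_E\mid\sigma)\ge|E|\ell/2-O(\lambda)$ for every set $E$ of good blocks.
\end{lemma}

\begin{proof}
Let $E_0$ be a largest set with $K(w_{E_0}\mid\sigma)\le|E_0|\ell/2$, or the empty set if there is none. Then $n\le K(\sigma)+|E_0|\ell/2+(n-|E_0|\ell)+O(\lambda)$, so $|E_0|\le0.01B$. If $E$ is disjoint from $E_0$, the inequality follows by applying maximality to $E_0\cup E$.
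\end{proof}

For each power of two $D$ with $\kappa\le2^D\le N$, we define a forest. There are $O(\log\lambda)$ of these forests. Put $R=2^D$.

\begin{itemize}
\item The \emph{nodes} of height $d\ge1$ are the intervals $(W,j)$ with $|W|=R^d$. The track is often omitted from the notation.
\item The \emph{cells} of a node of height $d$ are its $R$ subwindows of length $R^{d-1}$. The list of the values of $u_j$ on these cells is denoted $\xi(W)$.
\item The \emph{class} of a letter is the least $d$ such that it and its partner lie on one track in one window of length $R^d$. It is $\infty$ if they lie on different tracks.
\item A letter of a node of height $d$ is \emph{far} for that node if its class is at least $d+2$. The node is \emph{plain} if all its far letters have the same class.
\item The \emph{children} of a node of height at least $2$ are those of its cells that contain a letter far for it.
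\end{itemize}

Each node counts as its own descendant. Let $\Xi(W)$ list the descendants $V$ of $W$ together with their $\xi(V)$. Then $K(\Xi(W))=O(|W|)$.

A node $W$ \emph{reads} a block $p$ if $K(w_p\mid\xi(V),\sigma')\le\ell/20$ for some descendant $V$ and some initial segment $\sigma'$ of $\sigma$. This relation persists when $\sigma$ is extended. The block is \emph{born} at $W$ if $W$ reads it but no child of $W$ does. Let $E(W)$ be the set of good blocks read by $W$, and let $\nu(W)$ be the number of them born at $W$.

\begin{lemma}\label{counting}
With sums taken over the nodes of all forests:
\begin{itemize}
\item[(a)] $|E(W)|=O(|W|/\ell)$, and so $\sum|E(W)|=O(B\lambda^2)$;
\item[(b)] $\sum\nu(W)=O(N\log\lambda/\ell)$;
\item[(c)] only $o(B)$ good blocks are read by a node that is not plain.
\end{itemize}
\end{lemma}

\begin{proof}
Given $\Xi(W)$ and $\sigma$, each block of a set $E\subseteq E(W)$ can be described with $\ell/20+O(\lambda)$ bits. Thus
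\begin{equation}\label{read}
K(w_E\mid\Xi(W),\sigma)\le0.1\ell|E|+O(1).
\end{equation}
By Lemma \ref{good} and the symmetry of information,
\begin{equation}\label{saving}
0\le K(\Xi(W)\mid w_E,\sigma)\le K(\Xi(W)\mid\sigma)-0.4\ell|E|+O(\lambda).
\end{equation}
This gives (a), since $\sum|W|=O(N\lambda)$ and $N\le n\lambda$.

(b) Fix a forest and put $\Phi(W)=K(\Xi(W)\mid\sigma)-0.3\ell|E(W)|$. By (\ref{saving}), $\Phi(W)\ge-O(\lambda)$. Let $W$ have height $d$ and children $V_1,\dots,V_r$, and put $E_i=E(V_i)\cap\bigcup_{i'<i}E(V_{i'})$. Describing $w_{E_i}$ first, (\ref{read}) and (\ref{saving}) give
$$K\bigl(\Xi(V_i)\mid\Xi(V_1),\dots,\Xi(V_{i-1}),\sigma\bigr)\le K(\Xi(V_i)\mid\sigma)-0.3\ell|E_i|+O(\lambda).$$

To obtain $\Xi(W)$ from the $\Xi(V_i)$, it remains to give the values of $u_j$ on the cells that are not children. Such a value is determined by the letters matched outside the cell, and these have class $d$ or $d+1$. Let $\gamma(W)$ be $|W|$ if $d=1$. If $d\ge2$, let it be $R\lambda$ plus the number of letters of $W$ of class $d$ or $d+1$. Since $\sum|E_i|=\sum|E(V_i)|-|E(W)|+\nu(W)$, we get
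$$\Phi(W)\le\textstyle\sum_i\Phi(V_i)-0.3\ell\,\nu(W)+O(\gamma(W)).$$
The forest has $O(N/R)$ nodes. Each letter is counted in at most two nodes of height at least $2$, so $\sum\gamma(W)=O(N)$. Summing over the forest gives $\ell\sum\nu(W)=O(N)$. There are $O(\log\lambda)$ forests.

(c) If $R^{d+1}>N$, all nodes of height $d$ are plain. Otherwise, join two nodes of height $d+1$ when a chord joins them. This graph is outerplanar, so it has $O(N/R^{d+1})$ edges. By (P), the letters of such a node $W$ that are matched outside $W$ form $\deg W$ consecutive runs, one for each neighbour. A cell of $W$ that is not plain meets two runs, so there are at most $\deg W$ such cells. The non-plain nodes of height $d$ therefore have total length $O(N/R)$. By (a), all non-plain nodes together read $O(N\lambda/(\kappa\ell))=o(B)$ good blocks.
\end{proof}

\subsection{Skeletons}
By Lemma \ref{counting}, at least $0.97B$ blocks are good, are read only by plain nodes, and are born at $O((N/n)\log\lambda)$ nodes. Call them \emph{regular}. A regular block is not read by every node, since a block read by a node of height $1$ is born there.

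Let $p$ be regular. For each node at which $p$ is born and which has a parent, \emph{mark} one chord having an end in that node which is far for the parent. The \emph{primary steps} of $p$ are:
\begin{itemize}
\item the first step of $\pi$ writing $w_p$, called the \emph{root};
\item the first and last steps of every node at which $p$ is born;
\item the ends of the marked chords.
\end{itemize}
The \emph{skeleton} of $p$ consists of the primary steps and, for each primary step and each tape, the first test of that tape at or after the step, if there is one. The numbers of steps and of marked chords are at most some
\begin{equation}\label{m}
m=O\bigl(\delta\lambda/(\log\lambda)^2\bigr).
\end{equation}

\begin{lemma}\label{anchor}
If a node $W$ reads a regular block $p$, then either the first and last steps of $W$ are primary, or some marked chord has exactly one end in $W$.
\end{lemma}

\begin{proof}
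There are nodes $V_0,\dots,V_r=W$, each a child of the next, with $p$ born at $V_0$. If $r=0$, the first alternative holds. Otherwise the marked letter in $V_0$ is far for $V_1$. Suppose it is far for $V_i$, where $1\le i<r$. The node $V_i$ reads $p$, so it is plain, and it contains a letter far for $V_{i+1}$. The two letters therefore have the same class, and the marked letter is far for $V_{i+1}$. By induction it is far for $W$, so its partner lies outside $W$.
\end{proof}

\section{Inserting loops}\label{loops}

\subsection{Families}
Write a skeleton as $z_1<\dots<z_r$. Its \emph{type} records:
\begin{itemize}
\item $r$, and the level of the least window containing $z_i$ and $z_{i+1}$, for each $i$;
\item which $z_i$ are at most $n$, which are primary, and which is the root;
\item the indices and tracks of the ends of the marked chords;
\item the index of the next test of each tape at or after each primary step.
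\end{itemize}
There are $\lambda^{O(m)}$ types. The least windows containing $z_i$ and $z_{i'}$, for $i\le i'$, form a binary tree with fewer than $2m$ vertices. Its shape and levels depend only on the type.

Put $s=2\lceil\log\lambda\rceil+4$ and $\Lambda=\kappa^{s+2}$. Take any set of at least $0.01B$ regular blocks, and keep those of the most common type. Prescribe the windows at some set $Y$ of vertices of the tree, and let $\F$ be the set of remaining blocks having these windows. Make this choice so as to maximize $|\F|\Lambda^{|Y|}$, and call $\F$ a \emph{family}.

Comparison with $Y=\emptyset$ gives $|\F|\ge0.01B\,2^{-O(m(\log\lambda)^2)}$. By (\ref{m}), $|\F|\ge\sqrt n$ if $\delta$ is small enough. Maximality also gives:

\begin{itemize}
\item[(F1)] Prescribing the windows at $y$ vertices outside $Y$ leaves at most $\Lambda^{-y}|\F|$ blocks of $\F$.
\end{itemize}

In particular, $Y$ consists exactly of the vertices whose window is constant on $\F$, and it contains the parent of each of its vertices.

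A \emph{site} is a maximal vertex $c\notin Y$ whose window $Q_c(p)$ contains a primary step. The window of its parent is constant, and $Q_c(p)$ lies in the same half $W_c$ of that window for all $p\in\F$. (If $c$ has no parent, $W_c$ consists of all steps.) By construction:

\begin{itemize}
\item[(F2)] The skeleton steps of $p$ in $W_c$ are those in $Q_c(p)$. The windows $W_c$ are pairwise disjoint.
\end{itemize}

Choose one primary index in each site $c$, and let $t_c(p)$ be the corresponding step. The root varies with $p$, so it lies in a site $c_0$, and there we choose the root. Call $c$ an \emph{input site} if $t_c(p)\le n$, and a \emph{machine site} otherwise. A chord is determined by either of its ends. So if one end of a marked chord lies in a site, the other end also varies with $p$ and lies in a site.

A tape is \emph{local} at $c$ if, for some primary step in $Q_c(p)$, the next test of that tape also lies in $Q_c(p)$. This does not depend on $p$. By (F2):

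\begin{itemize}
\item[(F3)] A tape that is not local at $c$ is not tested in $W_c$ at or after any primary step in $Q_c(p)$, for any $p\in\F$.
\end{itemize}

Let $j$ be a track of a tape that is not local at $c$. The pair $(c,j)$ is \emph{coupled} to a different pair $(c',j')$ if a marked chord joins them. It is \emph{free} if it is not coupled to any pair.

\begin{lemma}\label{coupling}
Coupling is symmetric, and each pair is coupled to at most one other.
\end{lemma}

\begin{proof}
Let marked chords $e(p)$, $p\in\F$, couple $(c,j)$ to $(c',j')$. By (F3), no test of the tape separates their ends at $c$. Hence none separates their ends at $c'$. By (F1), there are at least three different windows $Q_{c'}(p)$, and the middle one of any three contains no test of the tape. So the tape is not local at $c'$, which proves symmetry.

Suppose marked chords $f(p)$ couple $(c,j)$ to a third pair. Take $p,p'$ with $Q_c(p)\ne Q_c(p')$. In $(W_c,j)$, either an end of $f(p)$ lies between the ends of $e(p)$ and $e(p')$, or an end of $e(p)$ lies between those of $f(p)$ and $f(p')$. Both contradict (P).
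\end{proof}

\subsection{The group of loops}
Call a path \emph{admissible} at $c$ if it tests only tapes local at $c$ and uses only the following edges: machine edges at a machine site, and input edges at positions in $W_c$ at an input site. By (F3), every $\pi[t_c(p),t_c(p')]$ is admissible.

Fix $p_0\in\F$ and write $t_c=t_c(p_0)$. A \emph{loop} at $c$ is an admissible closed path at the state of moment $t_c$ which, started with the contents the local tapes have at that moment, passes its tests and restores those contents. Up to backtracking, the loops at $c$ form a group. For a tuple $g=(g_c)$ of loops, put
$$h_{c,j}(g)=v_j(t_c)\,u_j(g_c)\,v_j(t_c)^{-1}.$$
Let $G$ be the group of tuples satisfying $h_{c,j}(g)=h_{c',j'}(g)$ for all coupled pairs. Each $h_{c,j}$ is a homomorphism on $G$. Let $h_0=h_{c_0,j_0}$, where $j_0$ is the right track of the input tape.

\begin{lemma}\label{insertion}
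If $g\in G$ and $h_{c,j}(g)=1$ for all free pairs, then $h_0(g)=1$.
\end{lemma}

\begin{proof}
By (F1), there is $p'\in\F$ with $Q_c(p')\ne Q_c(p_0)$ at every site. Let $\epsilon_c=1$ if $Q_c(p')$ is the later of the two windows, and $\epsilon_c=-1$ otherwise. Insert $g_c^{\epsilon_c}$ into $\pi$ at moment $t_c$, for every $c$. We claim that the resulting path is a computation ending with all tapes empty. This can be checked one tape at a time.

Fix a tape, and first insert only the loops at sites where it is not local. These contain no test of it. On track $j$ at $c$, the line receives the element $v^{-1}h_{c,j}(g)^{\eta}v$, where $v=v_j(t_c)$, and $\eta=\epsilon_c$ on a right track and $\eta=-\epsilon_c$ on a left track. For a free pair this element is trivial.

For two coupled pairs, take marked chords $e(p_0)$ and $e(p')$ joining them. At either end, $\eta$ is the direction along the line from $e(p_0)$ to $e(p')$. These chords are nested, so the two values of $\eta$ are opposite. The two inserted elements are thus conjugates of $\zeta$ and $\zeta^{-1}$, for some $\zeta$. By the identity
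$$(v^{-1}\zeta v)\,y=y\,\bigl((vy)^{-1}\zeta(vy)\bigr),$$
each can be slid along its track to the chord $e(p_0)$, with $v$ always the current position of the walk. By (F3), no test is passed on the way. The two ends of the chord traverse the same edge of the Cayley tree in opposite directions. So the effect is to replace their letters $y,y^{-1}$ by the mutually inverse elements $(v^{-1}\zeta v)y$ and $y^{-1}(v^{-1}\zeta^{-1}v)$. By Lemma \ref{coupling}, this accounts for all insertions. The chords still match inverse elements, so the tape is still empty at every test and at the end.

Now let the tape be local at $c$. It is empty at a test in $Q_c(p_0)$, and no other loop is inserted between that test and moment $t_c$. So its content at $t_c$ is the same as in $\pi$. The loop $g_c^{\epsilon_c}$ therefore passes its tests and does not change this content. This proves the claim.

The new computation writes a word using input edges and then accepts it using machine edges. So this word is positive. It has exponent sum $n$, and hence length $n$. The same holds for every power of $g$. On the other hand, reduced paths along the row of input edges have reduced labels, and loops at different input sites use disjoint sets of edges. If $h_0(g)\ne1$, the words written for the powers of $g$ therefore have unbounded length. Hence $h_0(g)=1$.
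\end{proof}

\begin{lemma}\label{dichotomy}
Either $h_0(G)$ is abelian, or $\ker h_{c,j}\subseteq\ker h_0$ for some free pair $(c,j)$.
\end{lemma}

\begin{proof}
Suppose the free group $h_0(G)$ is not abelian. Its non-trivial normal subgroups are not cyclic, while centralizers of its non-trivial elements are. So if normal subgroups $N_1,N_2$ of $G$ both have non-trivial image under $h_0$, then so does $[N_1,N_2]\subseteq N_1\cap N_2$. If every free pair had a kernel with non-trivial image, the intersection of these kernels would too. This contradicts Lemma \ref{insertion}.
\end{proof}

\begin{lemma}\label{decode}
Let $p_1<p_2$ lie in $\F$. Suppose that a record $\sigma_*$ covers the steps of $Q_c(p_1)$ and $Q_c(p_2)$ for all sites $c$, and let $p_1\le p<p_2$.
\begin{itemize}
\item[(a)] If $h_0(G)$ is abelian, then $K(w_p\mid\sigma_*)=O(m\lambda)$.
\item[(b)] If $\ker h_{c,j}\subseteq\ker h_0$, then $K(w_p\mid u,\sigma_*)=O(m\lambda)$, where $u=u_j(\pi[t_c(p_1),t_c(p_2)])$.
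\end{itemize}
\end{lemma}

\begin{proof}
Put $\pi_c=\pi[t_c(p_1),t_c(p_2)]$. Let $\X$ be the set of tuples $x=(x_c)$ of admissible paths satisfying three conditions.
\begin{itemize}
\item Each $x_c$ has the same length and the same end states as $\pi_c$.
\item Started with the contents of the local tapes at moment $t_c(p_1)$, the path $x_c$ passes its tests and produces their contents at moment $t_c(p_2)$.
\item For coupled pairs, $u_j(x_c)=k_1^{-1}u_{j'}(x_{c'})k_2$, where $k_i=v_{j'}(t_{c'}(p_i))^{-1}v_j(t_c(p_i))$.
\end{itemize}
The tuple $(\pi_c)$ lies in $\X$.

A local tape is tested in $Q_c(p_i)$, so its content at $t_c(p_i)$ can be read from $\sigma_*$. So can $k_i$, because the walks on the two tracks meet at a marked chord with ends in $Q_c(p_i)$ and $Q_{c'}(p_i)$. The finite set $\X$ is therefore computable from $\sigma_*$ and $O(m\lambda)$ bits describing the two skeletons and the sites.

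Each $x\in\X$ gives loops $g_c=\pi[t_c,t_c(p_1)]\,x_c\,\pi[t_c(p_2),t_c]$, for which
$$h_{c,j}(g)=v_j(t_c(p_1))\,u_j(x_c)\,v_j(t_c(p_2))^{-1}.$$
The third condition says that $g\in G$. The word $y=u_{j_0}(x_{c_0})$ is positive and has the same length as $y_0=w_{p_1}w_{p_1+1}\cdots w_{p_2-1}$. Moreover, $h_0(g)$ is the conjugate of $yy_0^{-1}$ by an element independent of $x$.

In case (b), $u_j(x_c)=u$ implies $h_{c,j}(g)=1$, hence $h_0(g)=1$, and hence $y=y_0$. So $y_0$ can be found by searching $\X$.

In case (a), at most two words $y$ occur, so one more bit determines $y_0$. Indeed, if $y\ne y'$ are positive words of equal length, then $yy'^{-1}$ is not a proper power, since its cyclic reduction changes sign exactly twice around the cycle. Suppose $y_0,y,y'$ all occur and are distinct. Then $yy_0^{-1}$ and $y'y_0^{-1}$ commute and are different, so they are mutually inverse. This gives $yy'^{-1}=(yy_0^{-1})^2$, a contradiction.
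\end{proof}

\section{Proof of Theorem \ref{lower}}\label{final}

Form a random sample by including each window independently with probability $q=\lambda^{-6}$, and append its record $\sigma_*$ to $\sigma$. A block \emph{advances} if it is now read by some node that did not read it before.

\begin{lemma}\label{advance}
Every family $\F$ has a non-empty subset $\F'$ such that, with probability $1-o(1)$, at least three quarters of the blocks in $\F'$ advance.
\end{lemma}

\begin{proof}
Let $(c,j)$ be the free pair given by Lemma \ref{dichotomy}, or $(c_0,j_0)$ if $h_0(G)$ is abelian. For $\beta$ between the level of $Q_c$ and that of $W_c$, let $\theta_\beta$ be the largest fraction of $\F$ whose windows $Q_c(p)$ lie in a single window of level $\beta$. Then $\theta_\beta=1$ at the top of this range, and $\theta_\beta\le1/\Lambda<\kappa^{-s}$ at the bottom.

The range of levels splits into at most $s$ intervals $[(d-1)D,dD]$ with $D$ a power of two. Take the highest such interval $[\beta',\beta]$ on which $\theta$ drops by a factor of at least $\kappa$. Then
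$$\theta_\beta\ge\kappa^{-s},\qquad\theta_{\beta'}\le\theta_\beta/\kappa.$$
Since $\theta_\beta\le2^D\theta_{\beta'}$, we have $2^D\ge\kappa$. Let $V\subseteq W_c$ be a window of level $\beta$ attaining $\theta_\beta$, and let $\F'=\{p\in\F\mid Q_c(p)\subseteq V\}$. Then $(V,j)$ is a node in the forest of $D$, its cells have level $\beta'$, and $|\F'|\ge\kappa^{-s}\sqrt n$.

For $p\in\F'$, let $S(p)$ consist of one window for each site: the cell of $V$ containing $Q_c(p)$ at $c$, and $Q_{c'}(p)$ at every other site $c'$. Let $\F_1$ and $\F_2$ be the first and the last $\lceil|\F'|/10\rceil$ blocks of $\F'$.

Choose $p,p'$ independently and uniformly from $\F_i$. The probability that $S(p)$ and $S(p')$ agree on a given set of $y\ge1$ sites is at most $10\kappa^{-y}$. For the set $\{c\}$, this follows from $\theta_{\beta'}\le\theta_\beta/\kappa$. Any other set contains $y'\ge y/2$ sites different from $c$, and (F1) bounds the probability by $10\kappa^s\Lambda^{-y'}\le10\kappa^{-2y'}$.

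Let $Z$ be the number of $p\in\F_i$ for which all of $S(p)$ is sampled. Then
$$\frac{\mathbb E Z^2}{(\mathbb EZ)^2}=\mathbb E\,q^{-|S(p)\cap S(p')|}\le1+10\sum_{y\ge1}\binom my(q\kappa)^{-y}=1+o(1).$$
So, with probability $1-o(1)$, there are $p_1\in\F_1$ and $p_2\in\F_2$ with $S(p_1)$ and $S(p_2)$ sampled. At least three quarters of the blocks $p\in\F'$ lie between them. We show that each such $p$ advances. Note that $m\lambda=o(\ell)$.

If $h_0(G)$ is abelian, then by Lemma \ref{decode}(a) every node now reads $p$. Since $p$ is regular, some node did not read it before.

Otherwise, consider the word $u$ of Lemma \ref{decode}(b). The steps $t_c(p_1)$ and $t_c(p_2)$ lie in sampled cells of $V$. So $u$ is computable from $\xi(V,j)$, $\sigma_*$, and $O(\lambda)$ bits, and $(V,j)$ now reads $p$.

Suppose it did so before, and apply Lemma \ref{anchor}. If the first and last steps of $V$ are primary, then (F2) gives $V\subseteq Q_c(p)$. This is impossible, as $\beta$ exceeds the level of $Q_c(p)$. So a marked chord has exactly one end in $(V,j)$. By (F2), that end lies in $Q_c(p)$. The other end lies in a site, and it is not in $(Q_c(p),j)\subseteq(V,j)$. Thus $(c,j)$ is coupled, contrary to its choice.
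\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Fix a stage. Starting with all its regular blocks, repeatedly choose a family and remove the subset $\F'$ of Lemma \ref{advance}, until fewer than $0.01B$ blocks remain. The removed subsets are disjoint and contain at least $0.96B$ blocks. So the expected number of blocks that advance is at least $0.7B$, and with probability at least $0.4$ this number is at least $B/2$.

The expected length of the record $\sigma_*$ is $O(qN\lambda)=O(n\lambda^{-4})$ bits. By Markov's inequality, some sample has a record of length $O(n\lambda^{-4})$ and makes at least $B/2$ blocks advance.

Start with the empty stage and append such a record $\lambda^3$ times. The total length of the records is $O(n/\lambda)$, so every sequence obtained is a stage. Consider the blocks that are good at the last stage. At least $0.49B$ of them advanced in each round, and a node that reads a block continues to do so. Hence, at the last stage,
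$$\textstyle\sum_W|E(W)|\ge0.49B\lambda^3.$$
For large $n$, this contradicts Lemma \ref{counting}(a).
\end{proof}

\end{document}
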